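# MEMORY AND THE BARRIER TO CRASHES IN THE BOUCHAUD–CONT LANGEVIN MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponential order of the crash time in the Langevin model of Bouchaud and Cont when agents estimate risk with a slow memory kernel of arbitrary decreasing shape. The noise is not assumed to be weak. Above an explicit critical noise, the market crashes within a time of the order of the memory time. Below it, the logarithm of the crash time is proportional to the memory time, so memory acts on the Arrhenius exponent and not only, as originally predicted, on its prefactor. For exponential memory the barrier is an explicit elliptic integral. For every kernel we find the barrier up to constant factors, uniformly up to the critical noise. If the kernel decays as $t^{-1-\alpha}$ with $1/4<\alpha<1$, the usual saddle-node exponent $3/2$ is replaced by $2-1/(2\alpha)$. For $\alpha\le 1/4$ the barrier does not vanish at the threshold, and the market loses its stability discontinuously.

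## 1 Introduction

Three empirical observations bear on any dynamical theory of crashes:

1. Many large price moves occur without news of comparable importance [2].
2. Past price changes act on the market through their square, and not only through their sign [2,3].
3. This feedback is slow, with kernels that decay as power laws [3,4].

Bouchaud and Cont [1] proposed a Langevin equation for the price velocity $u$ in which risk aversion supplies such a quadratic term. Without memory, $u$ moves in a cubic potential, and a crash is a Kramers escape [5] over a barrier $V^*$. They then considered an exponential memory whose rate $\Gamma$ is much smaller than the relaxation rate $\tilde\gamma$ of the market, which they regard as the realistic case. For the mean crash time at noise level $D$ they proposed

$$t^*=\frac{2\pi}{\sqrt{\tilde\gamma\Gamma}}\,\exp(V^*/D),\tag{1}$$

with the same exponent as without memory.

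Later work has taken two directions. The first keeps the barrier problem one-dimensional. Fosset, Bouchaud and Benzaquen [2] obtained a Kramers time for a Hawkes process with quadratic feedback and exponential memory, in a diffusion approximation. Novotny [6] recently proved the escape exponent of a related jump process. For Markovian systems whose fast variables act quadratically on the slow ones, Bouchet et al. [7] derived the large deviation Hamiltonian.

The second direction concerns non-Markovian escape in other systems. For a particle in a thermal bath, long memory adds a correction to the Arrhenius law [8]. For weak noise and a fixed delay, escape reduces to a variational problem [9], whose barrier near a saddle-node point obeys the classical $3/2$ power law [10]. Bistable systems with power-law memory have been explored numerically [11]. We know of no determination of the crash time for a general risk kernel, or of the effect of the tail of that kernel on the barrier near the instability.

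This paper supplies both. After setting up the model and its averaged form (Sections 2 and 3), we prove an Arrhenius law in which $\Gamma$ plays the role of temperature (Theorem 1). We compute the barrier for exponential memory (Theorem 2), which shows that (1) is incorrect. We then estimate the barrier for all kernels and locate a transition at tail exponent $1/4$ (Theorem 3).

## 2 A Langevin equation with arbitrary memory

The model of [1] is

$$\frac{du}{dt}=-\gamma u+\frac1\lambda\Big[m_0+\int_{-\infty}^t \Gamma K(\Gamma(t-s))\,\big(a\,u(s)-b\,u(s)^2\big)\,ds+\eta(t)\Big],\tag{2}$$

where $\eta$ is Gaussian with $\langle\eta(t)\eta(t')\rangle=2\lambda^2D\,\delta(t-t')$. Here $\lambda$ is the market depth, $m_0$ the spontaneous demand, $a$ the strength of trend following and $b>0$ the risk aversion. As in the crash analysis of [1], we omit the pull towards the fundamental price, keep $D$ constant, and use one kernel for trend and risk. We write $\tilde\gamma=\gamma-a/\lambda$ and $u^*=-\lambda\tilde\gamma/b$.

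Throughout, $K\ge0$ is **continuous and nonincreasing, with $\int_0^\infty K=1$ and $K(0)=1$**. The last condition only fixes $\Gamma$. We put $\bar K(t)=\int_t^\infty K$ and $K*f(t)=\int_0^tK(t-s)f(s)\,ds$.

Measure time in units of $1/\Gamma$. Set $u_0=\lambda\gamma/b$, $\bar a=a/(\lambda\gamma)$ and $w=\bar a/2-u/u_0$. Completing the square in (2) gives

$$\epsilon\,dw=(Y-w)\,dt+\sqrt{2\theta\epsilon}\,dW,\qquad Y(t)=\mu+\int_{-\infty}^tK(t-s)\,w(s)^2ds,\tag{3}$$

where $W$ is a Brownian motion and

$$\epsilon=\frac\Gamma\gamma,\qquad \theta=\frac{D}{\gamma u_0^2},\qquad \mu=\frac{\bar a(2-\bar a)}4-\frac{m_0b}{(\lambda\gamma)^2}.$$

We call $Y$ the perceived risk. We assume $0\le\mu<1/4$. For $m_0=0$ this covers $0\le a\le2\lambda\gamma$ with $\tilde\gamma\neq0$, so it includes both liquid markets and speculative bubbles.

Define $\theta_c=1/4-\mu$ and, for $0<\theta<\theta_c$,

$$\kappa=2\sqrt{\theta_c-\theta},\qquad y_\pm=\frac{1\pm\kappa}2,\qquad q=y_-^2+\theta=y_--\mu .$$

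The numbers $y_\pm$ are the roots of $y=\mu+\theta+y^2$. For $\theta>\theta_c$ there is no root, and we put $q=1/4$.

The market starts from any given past with $w(t)^2\le q$ for $t<0$, and from $w(0)=Y(0)+\xi(0)$. Here $\xi$ is the stationary Ornstein–Uhlenbeck process

$$\epsilon\,d\xi=-\xi\,dt+\sqrt{2\theta\epsilon}\,dW,$$

which has variance $\theta$. Then, for $t\ge0$,

$$w=v+\xi,\qquad v(t)=\int_0^\infty e^{-s}\,Y\big((t-\epsilon s)^+\big)\,ds,\qquad \epsilon\dot v=Y-v.\tag{4}$$

The crash time is $\tau=\inf\{t\ge0:Y(t)\ge L\}$, so that $t^*=\langle\tau\rangle/\Gamma$. The level $L$ is any fixed number above a constant $L_0(K)$ defined in Lemma 1, beyond which the averaged dynamics necessarily runs away. The limits below do not depend on $L$.

Finally, $\|f\|_*$ denotes the largest integral of $|f|$ over a unit interval of the time range considered. Since $\sum_{n\ge0}K(n)\le2$, we have $|K*f|\le2\|f\|_*$.

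## 3 Analysis of the averaged theory. Calm vs. unstable markets

Suppose that $\xi$ locally has mean $m$ and variance $r$, instead of $0$ and $\theta$. Then $w^2$ averages to $(Y+m)^2+r$. This motivates the following definitions, which Section 4 justifies.

A *control* is a pair of bounded measurable functions $m\ge0$, $r\ge\theta$. Its *cost* is

$$\mathcal A=\int_0^\infty\ell(m,r)\,dt,\qquad \ell(m,r)=\frac1{4\theta}\Big[m^2+\frac{(r-\theta)^2}{r}\Big].\tag{5}$$

It drives the equation

$$y=H+K*F,\qquad F=(y+m)^2+r.\tag{6}$$

We use two starting conditions. The *empty* start is $H=\mu$. For $\theta<\theta_c$, the *calm* start is $H=\mu+q\bar K$; its solution under the null control $(m,r)=(0,\theta)$ is $y\equiv y_-$.

**Definition.** For $\theta<\theta_c$, the *barrier* $S$ is the infimum of the costs of controls for which (6), with calm start, blows up in finite time.

Theorem 3, whose proof does not use Section 4, shows that $0<S<\infty$.

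**Lemma 1.** *There is $M=M(K)$ such that every solution of (6) defined for all time has $\|F\|_*\le M$ and $y\le L_0:=1+2M$.*

*Proof.* Choose $h_0\le1$ with $K\ge1/2$ on $[0,2h_0]$, and let $Z(t)=\int_{t_0}^tF$. On $[t_0,t_0+2h_0]$ we have $y\ge Z/2$, so $\dot Z\ge Z^2/4$. Since $Z(t_0+2h_0)$ is finite, $Z(t_0+h_0)\le4/h_0$. This bounds $\|F\|_*$, and $H\le 1/2$ gives the bound on $y$. ∎

A real market is perturbed indefinitely, and with long memory it never exactly forgets earlier perturbations. We must therefore exclude that many cheap perturbations add up to a crash. Convexity does this, without any condition on the rate at which $K$ decays.

**Lemma 2.** *Let $\theta<\theta_c$ and $0<c<S$. There are $\zeta>0$ and $T\ge1$ with the following property. If a control costs at most $c$ on each window $J_i=[(i-1)T,(i+1)T]\cap[0,\infty)$, $i\ge0$, then there is a continuous function $z$, with $0\le z\le L_0$, such that*

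$$z\ge\zeta+\mu+q\bar K+K*\big[(z+m)^2+r\big]\qquad\text{for all }t\ge0.\tag{7}$$

*Proof.* Choose $\nu\in(0,1)$ with $c/\nu^2<S$. The control

$$m_i=\nu^{-1}m\,1_{J_i},\qquad r_i=\theta+\nu^{-1}(r-\theta)1_{J_i}$$

costs at most $c/\nu^2$. Its calm-start solution $y_i$ therefore exists for all time, and $F_i=(y_i+m_i)^2+r_i$ obeys Lemma 1.

The functions $\chi_i(t)=(1-|t/T-i|)^+$ sum to one on $[0,\infty)$. Define

$$z=\nu\sum_i\chi_iy_i+\frac{1-\nu}2 .$$

At each time, $(z,m,r)$ is the convex combination of the points $(y_i,m_i,r_i)$, with weights $\nu\chi_i$, and of $(1/2,0,\theta)$, with weight $1-\nu$. Hence

$$(z+m)^2+r\le\nu\sum_i\chi_iF_i+(1-\nu)\big(\tfrac14+\theta\big).$$

Now $\chi_i(s)-\chi_i(t)\le1_{J_i}(s)\min(1,|t-s|/T)$, and a unit interval meets at most four windows. Therefore

$$\sum_i\big[K*(\chi_iF_i)-\chi_i\,K*F_i\big]\le e(T):=4M\sum_{n\ge0}K(n)\min\Big(1,\frac{n+1}T\Big),$$

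and $e(T)\to0$ as $T\to\infty$ by dominated convergence. Since $q\le\frac14+\theta$,

$$\mu+q\bar K+K*\big(\tfrac14+\theta\big)\le\mu+\tfrac14+\theta=\tfrac12-\tfrac{\kappa^2}4 .$$

Combining these inequalities with the equations for the $y_i$ gives

$$\mu+q\bar K+K*[(z+m)^2+r]\le z-(1-\nu)\kappa^2/4+e(T).$$

Take $\zeta=(1-\nu)\kappa^2/8$ and $T$ such that $e(T)\le\zeta$. ∎

**Lemma 3.** *If $\theta<\theta_c$ and $\delta>0$, some step-function control of cost at most $S+\delta$ drives the empty-start solution to the level $L+1$ in finite time. If $\theta>\theta_c$, the null control does so.*

*Proof.* Let $y^0$ be the empty-start solution under the null control. Its Picard iterates are nondecreasing functions of time, and hence so is $y^0$. If it is bounded, it converges to a root of $y=\mu+\theta+y^2$. For $\theta>\theta_c$ there is no root, so $y^0$ blows up by Lemma 1.

For $\theta<\theta_c$, the constant $y_-$ is a supersolution, so $y^0\uparrow y_-$. Take a control of cost below $S+\delta$ that drives the calm start to $L+2$. Approximate it in $L^1$ by uniformly bounded step controls, and precede it by a waiting time $T_0$. Because $K$ is nonincreasing, the history built up during the wait differs from $q\bar K$ by at most $y_--y^0(T_0)$, uniformly in time. For large $T_0$ and a fine approximation, Gronwall's inequality shows that the level $L+1$ is still reached, at cost at most $S+\delta$. ∎

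## 4 Crashes as activated events at finite noise

**Theorem 1.** *Fix $K$, $\mu$, $\theta$ and $L>L_0$, and let $\epsilon=\Gamma/\gamma\to0$.*

*(i) If $\theta<\theta_c$, then $\epsilon\ln\langle\tau\rangle\to S$, and $\epsilon\ln\tau\to S$ in probability. That is,*

$$t^*=\Gamma^{-1}\exp\Big[\frac\gamma\Gamma\,\big(S+o(1)\big)\Big].\tag{8}$$

*(ii) If $\theta>\theta_c$, then $\langle\tau\rangle$ stays bounded, so $t^*=O(1/\Gamma)$.*

For $m_0=0$, the threshold $\theta=\theta_c$ reads $D/\gamma=u^{*2}/4$. Ordinary fast fluctuations are squared and stored by the memory. They destroy the calm state once their standard deviation reaches half the panic velocity $|u^*|$.

### The cost of a fluctuation

The next lemma is a form of the Donsker–Varadhan principle for quadratic functionals of a Gaussian process (compare [7,12]). We prove the version we need.

Let $I_j=[jh,(j+1)h)$. Let $\bar\xi_j$ and $\bar r_j$ be the empirical mean and variance of $\xi$ on $I_j$, and put $\ell_j=\ell(|\bar\xi_j|,\max(\bar r_j,\theta))$.

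**Lemma 4.** *(a) For stationary $\xi$ and fixed $h,n,c$,*

$$\limsup_{\epsilon\to0}\ \epsilon\ln P\Big(h\sum_{j<n}\ell_j\ge c\Big)\le-c .$$

*(b) Let $\xi(0)=0$ and $\beta>0$, and let $(m,r)$ be a step control on $[0,T]$ with cost $\mathcal A$. The event*

$$\mathcal E=\Big\{\Big|\int_0^t(\xi-m)\Big|+\Big|\int_0^t(\xi^2-m^2-r)\Big|\le\beta\ \text{ for all }t\le T\Big\}$$

*satisfies $\liminf\epsilon\ln P(\mathcal E)\ge-\mathcal A$. For the null control, $P(\mathcal E)\to1$.*

*Proof.* Let $g\in(0,1]$ and $m\in\mathbb R$ be step functions, equal to $g_j,m_j$ on $[t_j,t_{j+1})$ for $0\le j<n$. Let $Q$ be the law of

$$\epsilon\,d\xi=-g(\xi-m)\,dt+\sqrt{2\theta\epsilon}\,dW$$

with the initial law unchanged. The Girsanov and Itô formulas give

$$\ln\frac{dQ}{dP}=\frac1\epsilon\int_0^{t_n}\Lambda\,dt+\frac1{2\theta}\sum_j\big[\Psi_j(\xi(t_{j+1}))-\Psi_j(\xi(t_j))\big],\tag{9}$$

$$\Lambda=\frac{\xi^2-g^2(\xi-m)^2-2\theta(1-g)}{4\theta},\qquad \Psi_j(\xi)=\tfrac12(1-g_j)\xi^2+g_jm_j\xi .$$

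For (b), take $g=\theta/r$. On each step, $\xi$ is then an Ornstein–Uhlenbeck process with mean $m$, variance $r$ and correlation time $O(\epsilon)$. By the law of large numbers, $Q(\mathcal E)\to1$ and $\epsilon\ln(dQ/dP)\to\mathcal A$ in $Q$-probability. This gives the bound. For the null control, $Q=P$.

For (a), take $t_j=jh$. By (9), the $P$-expectation of $\exp(\epsilon^{-1}\int\Lambda)$ equals the $Q$-expectation of the exponential of minus the boundary sum. In that exponent $\xi(t_j)^2$ has coefficient $(g_{j-1}-g_j)/(4\theta)<g_{j-1}/(4\theta)$, with the convention $g_{-1}=g_n=1$. The other terms are linear.

Under $Q$, the variables $\xi(t_j)$ are jointly Gaussian with bounded means, and their covariance matrix tends to $\mathrm{diag}(\theta/g_{j-1})$. The expectation thus stays bounded as $\epsilon\to0$. Chebyshev's inequality gives

$$P\Big(\int\Lambda\ge c\Big)\le C e^{-c/\epsilon},\tag{10}$$

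where $C$ depends on the step functions but not on $\epsilon$.

The choice $g=1/2$, $m=0$ shows that the event $\int\xi^2>A$ is negligible for large $A$. We may thus confine the block averages of $\xi$ and $\xi^2$ to a compact set.

The quantity $\int\Lambda$ is an affine function of these averages. At any given point it equals $h\sum\ell_j$ if we choose $m_j=\bar\xi_j$ and $g_j=\theta/\max(\bar r_j,\theta)$. For any $\delta>0$, the compact set where $h\sum\ell_j\ge c$ is therefore covered by finitely many open sets of the form $\{\int\Lambda>c-\delta\}$. Applying (10) to each proves (a). ∎

### The market before the crash

**Lemma 5.** *There is $C=C(K,L)$ such that, on $[0,\tau]$,*

$$\|w^2-(Y+\xi)^2\|_*\le C\sqrt\epsilon .\tag{11}$$

*Moreover, for $0\le t_0\le t\le\tau$ and any integrable $f$,*

$$\Big|\int_{t_0}^tK(t-s)f\,ds\Big|+\Big|\int_{t_0}^tK(t-s)\,Yf\,ds\Big|\le C\sup_{t_0\le t'\le t}\Big|\int_{t_0}^{t'}f\,ds\Big|.\tag{12}$$

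*Proof.* Since $0\le Y\le L$, we have $\int_{t-h_0}^tw^2\le2L$, and so $\|w^2\|_*\le C$. The function $Y(t)-\int_0^tw^2$ is nonincreasing. The variation of $Y$ over a unit interval is thus at most $2\|w^2\|_*+L$.

By (4), $v$ is an average of translates of $Y$. It therefore lies in $[0,L]$ and obeys the same variation bound. Hence $\|Y-v\|_*=\epsilon\|\dot v\|_*\le C\epsilon$, and $\|(Y-v)^2\|_*\le C\epsilon$. Since $w-(Y+\xi)=v-Y$, the Cauchy–Schwarz inequality gives (11).

The functions $s\mapsto K(t-s)$ and $s\mapsto K(t-s)Y(s)$ have total variation at most $1$ and $L+C\sum_nK(n)$ on $[0,t]$. Integration by parts gives (12). ∎

### Upper bound on the crash time

Take the control of Lemma 3, and let $T$ be the first time its solution $y$ reaches $L+1$. Let $\sigma_1$ be the first zero of $\xi$, and $\sigma_{n+1}$ its first zero after $\sigma_n+T$. The cycles $[\sigma_n,\sigma_{n+1}]$ are independent and identically distributed. Their mean length is $T+O(\epsilon)$, and $\langle\sigma_1\rangle=O(\epsilon)$.

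Suppose that $\mathcal E$ occurs in the $n$-th cycle and that $\tau>\sigma_n+T$. Move the origin of time to $\sigma_n$ and discard the earlier history, whose contribution to $Y$ is nonnegative. We have

$$(Y+\xi)^2-(Y+m)^2-r=2Y(\xi-m)+(\xi^2-m^2-r),$$

so Lemma 5 gives, on $[0,T]$,

$$Y\ge\mu+K*[(Y+m)^2+r]-C(\beta+\sqrt\epsilon).$$

Subtracting this from the equation for $y$ yields

$$(y-Y)^+\le C(\beta+\sqrt\epsilon)+(2L+1+2\sup m)\int_0^t(y-Y)^+ds .$$

By Gronwall's inequality, $Y(T)>L$ when $\beta$ and $\epsilon$ are small. This is a contradiction.

The crash therefore occurs no later than the first cycle in which $\mathcal E$ holds. Wald's identity gives

$$\langle\tau\rangle\le O(\epsilon)+\frac{T+O(\epsilon)}{P(\mathcal E)}.$$

With Lemma 4(b), this proves (ii). For $\theta<\theta_c$ it proves $\limsup\epsilon\ln\langle\tau\rangle\le S$.

### Lower bound on the crash time

Fix $0<c'<c<S$, and take $\zeta$ and $T$ from Lemma 2. Let $h<1$ divide $T$, and put $T_\epsilon=e^{c'/\epsilon}$. We read a control off the noise, one block in advance:

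$$m=|\bar\xi_{j+1}|,\qquad r=\max(\bar r_{j+1},\theta)\qquad\text{on }I_j .$$

After time $T_\epsilon+1$ we use the null control.

Let $\mathcal G$ be the event that $\int_{I_0}\xi^2\le h$ and that this control costs at most $c$ on every window $J_i$. Only $O(T_\epsilon)$ windows matter, and $\theta<1$. Stationarity, Lemma 4(a) and the law of large numbers therefore give $P(\mathcal G)\to1$.

We show that $\tau>T_\epsilon$ on $\mathcal G$. Suppose otherwise. In what follows $t\le\tau$, and $C$ does not depend on $h$ or $\epsilon$. Since $m^2+r\le4\theta\ell+2\theta$, we have $\|m^2+r\|_*\le C$. In particular, $\int_{I_j}\xi^2\le C$ for every block that enters below.

*The cross term.* Let $\tilde m=\bar\xi_{j+1}$ on $I_j$. For $t\in I_j$, the integral $\int_0^t(\xi-\tilde m)$ is bounded by the sum of the integrals of $|\xi|$ over $I_0$, $I_j$ and $I_{j+1}$. This sum is at most $C\sqrt h$. From (12) and $Y\ge0$,

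$$K*(Y\xi)\le K*(Ym)+C\sqrt h .$$

*The square term.* For $j\ge1$ we have $\int_{I_j}\xi^2\le\int_{I_{j-1}}(m^2+r)$. Moving mass from $I_j$ to $I_{j-1}$ increases its lag by at most $2h$. Hence

$$K*\xi^2\le h+K*(m^2+r)+C\,\delta_K(h),$$

$$\delta_K(h)=\sum_{n\ge0}\ \sup_{n\le t\le n+1}\big[K((t-2h)^+)-K(t)\big].$$

By continuity of $K$ and dominated convergence, $\delta_K(h)\to0$ as $h\to0$.

Together with (11) and the bound on the initial history, these two estimates give

$$Y\le\mu+q\bar K+K*[(Y+m)^2+r]+C\big(\sqrt\epsilon+\sqrt h+\delta_K(h)\big).$$

Choose first $h$ and then $\epsilon$ so that the last term is below $\zeta$. Let $z$ be the function in (7). Then $Y(0)<z(0)$. At a first time with $Y=z$, the two inequalities and $m\ge0$ would give $Y<z$. Thus $Y<z\le L_0<L$ on $[0,\tau]$, contradicting the definition of $\tau$.

So $P(\tau>e^{c'/\epsilon})\to1$ for every $c'<S$. Together with the upper bound and Markov's inequality, this proves Theorem 1. ∎

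## 5 Exponential memory: the exact barrier

**Theorem 2.** *For $K(t)=e^{-t}$ and $\theta<\theta_c$,*

$$S=\frac1{2\theta}\int_{g_0}^1g^2\sqrt{g^2-4\mu-\frac{8\theta}{1+g}}\;dg,\tag{13}$$

*where $g_0$ is the unique zero of the radicand in $(0,1)$.*

*Proof.* The calm-start equation is now $\dot y=\mu-y+(y+m)^2+r$, with $y(0)=y_-$. Put

$$\Phi(y,g)=\frac{y^2}{g^2}-y+\mu+\frac{2\theta}{1+g}.$$

Up to a factor and a change of momentum variable, this is the Hamiltonian of [7] for our equation. Completing two squares gives, for any $g\in(0,1]$,

$$4\theta\ell-(1-g^2)\,\dot y=\Big(g(y+m)-\frac yg\Big)^2+\frac{(gr-\theta)^2}r-(1-g^2)\,\Phi(y,g).\tag{14}$$

For $y_-<y<y_+$, the function $\Phi$ decreases in $g$ from $+\infty$ to $\Phi(y,1)<0$. It thus has a unique zero $g(y)\in(0,1)$. Put $g(y)=1$ for other values of $y$. Then (14) gives $4\theta\ell\ge(1-g(y)^2)\dot y$. A solution that blows up must cross $[y_-,y_+]$, so

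$$S\ge\frac1{4\theta}\int_{y_-}^{y_+}\big(1-g(y)^2\big)\,dy.\tag{15}$$

Both squares in (14) vanish for the feedback control

$$y+m=y/g(y)^2,\qquad r=\theta/g(y).\tag{16}$$

Under this control,

$$\dot y=y^2(g^{-4}-g^{-2})+\theta\Big(\frac1g-\frac2{1+g}\Big)>0$$

inside the interval. Use (16) on $[y_-+\delta,y_+-\delta]$. Cross the two end pieces, up to $y_++\delta$, with $m=0$ and $r=\theta+1$. There $\dot y\ge3/4$, so the extra cost is $O(\delta)$. Beyond $y_+$ the null control leads to blow-up. Hence (15) is an equality.

Finally, write $1-g(y)^2=\int_{g(y)}^12g\,dg$ and exchange the integrals. For $g>g_0$, the set $\{y:\Phi(y,g)<0\}$ is an interval of length $g\sqrt{g^2-4\mu-8\theta/(1+g)}$. For $g\le g_0$ it is empty. This gives (13). ∎

Two limits follow from (13):

$$S\sim\frac1{8\theta}\quad(\mu=0,\ \theta\to0),\qquad S\sim\frac{\kappa^3}{6\theta_c(1+\theta_c)}\quad(\theta\to\theta_c).\tag{17}$$

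We can now compare with (1), which implies $\epsilon\ln(\Gamma t^*)\to0$. By Theorems 1 and 2, this limit is strictly positive at every fixed noise below the threshold, however weak. Formula (1) rests on Kramers' theory for a massive particle. However, the second-order equation in [1] is driven by $\Gamma\eta+\dot\eta$, which is not a white noise, so that theory does not apply.

For $a=m_0=0$ and weak noise, the exponent in (8) is $\gamma^2u^{*2}/(8D\Gamma)$, whereas that in (1) is $\gamma u^{*2}/(6D)$. Their ratio is $3\gamma/(4\Gamma)$. With the estimates of [1], $1/\gamma\simeq10$ minutes and $1/\Gamma\simeq220$ minutes, the leading exponent is about sixteen times the one in (1).

The factor $\gamma/\Gamma$ has a simple meaning. In this limit $g(y)^2=y$, and (16) gives $y+m=1$. The cheapest route to a crash is therefore a fall of the price at the constant speed $|u^*|$. It must last for a time of order $1/\Gamma$, until the agents' estimate of risk has caught up.

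## 6 Long memory effects: the barrier at the threshold

For a general kernel, define

$$\phi(T)=\int_0^\infty K(t)\min(1,t/T)\,dt=\frac1T\int_0^T\bar K,\qquad B(\kappa)=\inf_{T\ge1}\ T\,\big(\kappa+\phi(T)\big)^4 .$$

The function $\phi$ is nonincreasing, and $1/2\le\phi(1)\le1$ because $K\le1$. In particular $0<B\le16$.

**Theorem 3.** *There is an absolute constant $c_0>0$ such that, for every kernel of Section 2 and all $\mu\ge0$, $0<\theta<\theta_c$,*

$$c_0\,B(\kappa)\le4\theta S\le\frac{B(\kappa)}{\tilde K_1^{\,2}},\qquad\text{where }\tilde K_T=\int_0^\infty e^{-t/T}K(t)\,dt.\tag{18}$$

*Proof.* Put $\psi=y-y_-\ge0$ and $\rho=r-\theta$. Since $2y_-=1-\kappa$, the calm-start equation becomes

$$\psi=K*\big[(1-\kappa)(\psi+m)+(\psi+m)^2+\rho\big].\tag{19}$$

*Upper bound.* We use the test function method of Kaplan [13]. Fix $T\ge1$. Take $\rho=0$, and take $m=(\kappa+\phi(T))^2/\tilde K_1$ on $[0,T]$ and $m=0$ afterwards. Suppose that $\psi$ does not blow up. It is then bounded, by Lemma 1.

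Apply the average $\mathcal Lf=T^{-1}\int_0^\infty e^{-t/T}f\,dt$ to (19), and put $Z=\mathcal L(\psi+m)$. Jensen's inequality gives

$$Z-\mathcal Lm\ge\tilde K_T\big[(1-\kappa)Z+Z^2\big].$$

Maximising over $Z$, and using $1-\tilde K_T\le\phi(T)$ and $\tilde K_T\ge\tilde K_1$, we find

$$\mathcal Lm\le\frac{[1-(1-\kappa)\tilde K_T]^2}{4\tilde K_T}\le\frac{(\kappa+\phi(T))^2}{4\tilde K_1}.$$

But $\mathcal Lm=(1-e^{-1})(\kappa+\phi(T))^2/\tilde K_1$, which is larger. So $\psi$ blows up. The cost satisfies $4\theta\mathcal A=T(\kappa+\phi(T))^4/\tilde K_1^2$, and we minimise over $T$.

*The linear response.* Let $R=\sum_{n\ge1}(1-\kappa)^{n-1}K^{*n}$. Its Fourier transform is $\hat R=\hat K/(1-(1-\kappa)\hat K)$. We claim that

$$\|R*f\|_4\le N\|f\|_2,\qquad N=C_0B(\kappa)^{-1/4}\ge1,\tag{20}$$

with $C_0$ an absolute constant.

The kernel is a mixture of uniform densities on $[0,p]$, with mixing probability $-p\,dK(p)$. For one such density and $\omega>0$, put $s=\omega p$. Then

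$$1-\hat K(\omega)=\Big(1-\frac{\sin s}s\Big)+i\,\frac{1-\cos s}s .$$

The sum of the real and imaginary parts is positive and continuous in $s$. It behaves as $s/2$ near zero and tends to $1$ at infinity. It is therefore at least $c\min(1,s)\ge c\,\phi(1/\omega)$, for an absolute $c\in(0,1)$. The resulting inequality is linear in $K$, so it holds for the mixture. Writing $1-(1-\kappa)\hat K=\kappa+(1-\kappa)(1-\hat K)$, we obtain

$$|1-(1-\kappa)\hat K(\omega)|\ge c'\big(\kappa+\phi(1/|\omega|)\big).$$

The same mixture representation gives $|\hat K(\omega)|\le\min(1,2/|\omega|)$.

For $|\omega|\le1$, the definition of $B$ with $T=1/|\omega|$ now gives $|\omega|^{1/4}|\hat R|\le CB^{-1/4}$. For $|\omega|\ge1$ the same bound follows from $\phi(1/|\omega|)\ge1/2$ and $B\le16$. The one-dimensional Sobolev inequality $\|f\|_4\le C\,\||\omega|^{1/4}\hat f\|_2$ then proves (20).

Since $R=K+(1-\kappa)R*K$ and $\|K\|_2,\|K\|_4\le1$, we also have $\|R\|_4\le1+N\le2N$.

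*Lower bound.* We use a small-data argument of the kind familiar from semilinear heat equations [14]. Let $E=4\theta\mathcal A=\int(m^2+\rho^2/r)$. Solving the linear part of (19) gives

$$\psi=R*\big[(\psi+m)^2+(1-\kappa)m+\rho\big]\le R*\big[2\psi^2+f_2+f_1\big],$$

where $f_2=m+\rho1_{\rho\le1}$ and $f_1=2m^2+\rho1_{\rho>1}$. As $\theta<1$, we have $\|f_2\|_2\le3\sqrt E$ and $\|f_1\|_1\le2E$.

Let $X(t)$ be the norm of $\psi$ in $L^4(0,t)$. By causality, (20) and Young's inequality,

$$X\le2NX^2+3N\sqrt E+4NE .$$

If $\sqrt E\le1/(60N^2)$, the last two terms sum to less than $1/(8N)$. The continuous function $X$ starts at zero and then cannot reach $1/(4N)$. The bracket in (19) is thus integrable up to any putative blow-up time. Since $K\le1$, the solution stays bounded. Hence $4\theta S\ge(60N^2)^{-2}=c_0B(\kappa)$. ∎

Now fix $K$ and $\mu$, and let $\theta\uparrow\theta_c$. Recall that $\kappa^2=4(\theta_c-\theta)$. In the table, $\asymp$ means that the ratio is bounded above and below by positive constants. The last column follows from (18) by minimising over $T$.

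| Memory | $\phi(T)\asymp$ | Barrier $S\asymp$ |
|---|---|---|
| $\int tK\,dt<\infty$ | $T^{-1}$ | $(\theta_c-\theta)^{3/2}$ |
| $\bar K\asymp t^{-1}$ | $T^{-1}(1+\ln T)$ | $(\theta_c-\theta)^{3/2}\ln\frac1{\theta_c-\theta}$ |
| $\bar K\asymp t^{-\alpha}$, $\frac14<\alpha<1$ | $T^{-\alpha}$ | $(\theta_c-\theta)^{2-1/(2\alpha)}$ |
| $\bar K\asymp t^{-\alpha}$, $0<\alpha\le\frac14$ | $T^{-\alpha}$ | $1$ |

More generally, $B(\kappa)$ decreases to $\inf_{T\ge1}T\phi(T)^4$ as $\kappa\to0$. Thus **the barrier stays bounded away from zero up to the threshold if and only if $\inf_{T\ge1}T^{1/4}\phi(T)>0$.**

The exponent $1/4$ can be understood as follows. At the threshold, a push lasting a time $T$ must have amplitude $T^{-2\alpha}$ to trigger a crash, and so it costs $T^{1-4\alpha}$. For $\alpha>1/4$, long and gentle pushes are almost free. For $\alpha<1/4$ they are expensive, and a push lasting about one memory time is optimal up to a constant factor. A similar change of regime, with space dimension in the role of $\alpha$, occurs in nucleation near a spinodal [15].

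## 7 Concluding remarks

Slow memory changes the crash mechanism of [1] in three ways. It creates a critical noise, above which there is no calm state. Below that noise, it makes the Arrhenius exponent proportional to the memory time. Its tail then decides how the barrier disappears. When $\alpha\le1/4$, the exponent $S$ stays above a fixed positive number for all $\theta<\theta_c$, while for every $\theta>\theta_c$ the crash needs no activation at all.

This last regime may be relevant in practice. The measured feedback of squared daily returns decays roughly as $t^{-1.11}$ over lags of up to two months [3], which corresponds to $\alpha\simeq0.11$. These measurements come from a different model and cover a finite range of lags, so they are only suggestive. For such a kernel cut off at a large lag $T_c$, Theorem 3 gives $\theta S\asymp\min(1,T_c^{1-\alpha}\kappa^3)$. The drop of the barrier is then rounded only within a narrow window below the threshold.

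Our results also bear on precursors, which are absent from the memoryless picture of [1]. Along the optimal route (16), the variance and the correlation time of the fast fluctuations are both multiplied by $1/g(y)>1$, over a period comparable to the memory time. We have not proved that trajectories conditioned to crash concentrate on this route.

Several questions remain open. We have determined the exponent of $t^*$ but not its prefactor. The limit $\Gamma/\gamma\to0$ is taken at fixed $\theta\ne\theta_c$, so the rounding of the transition at finite $\Gamma/\gamma$ is not described. The proofs use $\mu\ge0$, constant $D$ and a common kernel for trend and risk. They do not cover contrarian markets with $\mu<0$, or a feedback of volatility on the noise itself.
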